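\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\def\Br{{\rm Br}}
\def\SBr{{\rm SBr}}
\def\ddA{{\rm A}}
\def\ddC{{\rm C}}
\def\op{{\rm op}}
\def\nl{\smallskip\noindent}
\newcommand{\Z}{\mathbb Z}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\begin{document}
\title{A short proof of the presentation of\\ Brauer algebras of type C}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen, Liu, and Yu proved that the Brauer algebra of type $\ddC_n$, defined by
generators and relations, is isomorphic to the span of the symmetric Brauer
diagrams on $2n$ strands. We give a short, self-contained proof. Each monomial
is factored through a largest possible product of commuting conjugates of the
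generator $e_0$. This gives a normal form that can be read off from the
diagram, so injectivity and surjectivity are obtained together.
\end{abstract}

\medskip\noindent
{\sc keywords:} Brauer algebra, Brauer monoid, symmetric diagram, signed
permutation, presentation, normal form

\section{Introduction}
The permutations of $2n$ dots on a line that commute with the left-right
reflection form the Coxeter group of type $\ddC_n$. Cohen, Liu, and Yu
\cite{CLY} extended this fact from permutations to the diagrams of Brauer
\cite{Brauer}. They defined an algebra $\Br(\ddC_n)$ on generators
$r_0,\ldots,r_{n-1}$, $e_0,\ldots,e_{n-1}$, and identified it with the span
$\SBr(\ddA_{2n-1})$ of the Brauer diagrams on $2n$ strands that are fixed by the
reflection. In this paper we give a simpler proof of their result
\cite[Theorem 1.1]{CLY}, which reads as follows. Here $R_k$ and $E_k$ are the
usual generators of the classical Brauer algebra.

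\begin{thm}\label{thm:main}
The assignments $r_0\mapsto R_n$, $e_0\mapsto E_n$, and
$$r_i\mapsto R_{n-i}R_{n+i},\qquad e_i\mapsto E_{n-i}E_{n+i}\qquad(0<i<n)$$
extend to an isomorphism $\phi:\Br(\ddC_n)\to\SBr(\ddA_{2n-1})$ of
$\Z[\delta^{\pm1}]$-algebras. Consequently $\Br(\ddC_n)$ is a free module of
rank $a_{2n}$, where $a_0=a_1=1$ and $a_m=a_{m-1}+2(m-1)a_{m-2}$ for $m>1$.
\end{thm}

\noindent We also recover the expression
\begin{equation}\label{eq:rank}
a_{2n}=\sum_{s=0}^n\Biggl(\,\sum_{p+2q=s}\frac{n!}{p!\,q!\,(n-s)!}\Biggr)^{2}
2^{n-s}(n-s)!.
\end{equation}

The only earlier proof known to us is the one in \cite{CLY}. There, surjectivity
is derived from a decomposition of Brauer diagrams by height and a study of the
Temperley--Lieb subalgebra. Injectivity comes from a bound on the rank, which
requires the stabilizers of admissible root sets and a multiplication rule
proved in ten cases, some by further inductions. Before that, Kudryavtseva and
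Mazorchuk \cite{KM} had established presentations of the Brauer monoid and its
partial analogue, likewise by finding orbit representatives and estimating their
stabilizers. Later work describes symmetric diagrams by their top, their bottom,
and a signed permutation \cite{Bowman}, or as signed edges and singletons
\cite{LL}, and relies on \cite{CLY} for the link with the presentation.

We keep several ingredients of this work. The conjugates of the generators $e_i$
and the relations among them are those of \cite[Sections 4 and 5]{CLY}; the way
they are constructed goes back to \cite[Section 3]{KM} and \cite{CFW}. Our normal
form is that of \cite[Theorem 6.9]{CLY}, written without coset representatives.
Everything we need about these objects is proved below.

The simplification comes from two observations on the products
$z_S=\prod_{i\in S}z_i$ of conjugates of $e_0$. First, if a monomial is written
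as $yz_Sy'$ with $S$ as large as possible, then the two sides can be rewritten
independently, and no rewriting step can enlarge $S$. The steps that do enlarge
$S$ are the laborious ones in \cite{CLY}, and here they never have to be carried
out. Second, $z_S$ absorbs every signed permutation of $S$. This is exactly the
freedom left in the normal form once its diagram is known, so neither the
stabilizers of admissible sets nor a comparison of ranks is needed.

Section \ref{sect:defns} contains the definitions and shows that $\phi$ is a
homomorphism. In Section \ref{sect:elem} we put $\delta=1$ and collect relations
in the resulting monoid. The normal form is derived in Section
\ref{sect:normal}, and Theorem \ref{thm:main} is deduced from it in Section
\ref{sect:phi}. Numbered references to \cite{CLY} are to its arXiv version.

As an illustration, take $n=2$, so $z_1=e_0$ and $z_2=r_1e_0r_1$. Let $W$ be the
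group of order $8$ generated by $r_0$ and $r_1$. Up to powers of $\delta$, the
normal forms are the members of
$$W,\qquad z_1W\cup z_2W,\qquad
\{1,e_1,r_0e_1r_0\}\,z_1z_2\,\{1,e_1,r_0e_1r_0\},$$
according as $|S|=0$, $1$, or $2$. Each $z_i$ absorbs a sign change, so there are
$8+8+9=25=a_4$ of them. Notice that the generator $e_1$ appears in the last set,
as $e_1z_1z_2e_1$.

\section{Definitions}\label{sect:defns}
Fix $n\ge1$. For small $n$, any statement involving an index that does not exist
is to be omitted.

\begin{defn}[{\cite[Definition 2.1]{CLY}}]\label{df:Br}
The algebra $\Br(\ddC_n)$ is the unital associative $\Z[\delta^{\pm1}]$-algebra
with generators $r_i$, $e_i$ $(0\le i<n)$ and the following relations. For all
$i$,
\begin{gather}
r_i^2=1,\qquad r_ie_i=e_ir_i=e_i,\label{re}\\
e_0^2=\delta e_0,\qquad e_i^2=\delta^2e_i\quad(i>0).\label{idem}
\end{gather}
For $|i-j|\ge2$,
\begin{equation}
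r_ir_j=r_jr_i,\qquad e_ir_j=r_je_i,\qquad e_ie_j=e_je_i.\label{far}
\end{equation}
For $|i-j|=1$ and $i,j>0$,
\begin{align}
r_ir_jr_i&=r_jr_ir_j,\label{braid}\\
r_jr_ie_j&=e_ie_j,\label{rre}\\
r_ie_jr_i&=r_je_ir_j.\label{rer}
\end{align}
For the indices $0$ and $1$,
\begin{gather}
r_1r_0r_1r_0=r_0r_1r_0r_1,\label{braid4}\\
(r_1r_0r_1)e_0=e_0(r_1r_0r_1),\label{te}\\
r_1r_0e_1=r_0e_1,\qquad e_1r_0r_1=e_1r_0,\label{twist}\\
r_1e_0r_1e_0=e_0e_1e_0,\label{zz}\\
e_1e_0r_1=e_1e_0,\label{eer}\\
e_1r_0e_1=\delta e_1,\qquad e_1e_0e_1=\delta e_1.\label{loop}
\end{gather}
\end{defn}

A \emph{Brauer diagram} on $2n$ strands is a perfect matching of two rows of $2n$
dots. We label each row $-n,\ldots,-1,1,\ldots,n$ from left to right. The pairs
within the upper row form the \emph{top} of the diagram, those within the lower
row form its \emph{bottom}, and the others are its \emph{through strands}. The
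classical Brauer algebra is free over $\Z[\delta^{\pm1}]$ on these diagrams. The
product $dd'$ is formed by placing $d$ above $d'$ and trading each closed loop
for a factor $\delta$. The diagram $R_k$ crosses the $k$-th and $(k+1)$-st dots
from the left, and $E_k$ pairs these two dots in each row; their other strands
are vertical.

A diagram is \emph{symmetric} if it is invariant under negation of all labels.
The symmetric diagrams span the subalgebra $\SBr(\ddA_{2n-1})$. If loops are
simply discarded, they form a monoid, which we call $D$.

\begin{lemma}\label{lm:count}
The monoid $D$ has $a_{2n}$ elements.
\end{lemma}

\begin{proof}
We count, as in \cite{CLY}, the perfect matchings of $2m$ points that are
invariant under a given involution without fixed points. A chosen point is
matched either to its image, which leaves $2(m-1)$ points, or to one of $2m-2$
other points, which forces a second pair and leaves $2(m-2)$ points. So the
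number is $a_m$. A diagram has $4n$ dots.
\end{proof}

\begin{lemma}\label{lm:hom}
The assignments of Theorem \ref{thm:main} define a homomorphism $\phi$.
\end{lemma}

\begin{proof}
For $i>0$, the diagrams of $r_i$ and $e_i$ consist of a classical generator on
the dots $i,i+1$ together with its mirror image. Those of $r_0$ and $e_0$ are
classical generators on the dots $-1,1$. Hence (\ref{re})--(\ref{rer}) are the
usual identities between Brauer diagrams, with the loop doubled in $e_i^2$ for
$i>0$.

The other relations concern only the dots $\pm1,\pm2$. Both sides of
(\ref{braid4}) negate these dots. The permutation $r_1r_0r_1$ moves only $\pm2$,
which gives (\ref{te}). The four dots have three perfect matchings,
$$P=\{\{1,2\},\{-1,-2\}\},\ \ Q=\{\{-1,2\},\{1,-2\}\},\ \
N=\{\{1,-1\},\{2,-2\}\}.$$
Write $(U|V)$ for the diagram with top $U$ and bottom $V$. Then $e_1$, $r_0e_1$,
$e_1r_0$, $e_1e_0$ map to $(P|P)$, $(Q|P)$, $(P|Q)$, $(P|N)$, respectively, and
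both sides of (\ref{zz}) map to $(N|N)$, all without loops. As $r_1$ preserves
$Q$ and $N$, we obtain (\ref{twist}) and (\ref{eer}). As $P$ forms a single loop
with each of $Q$ and $N$, we obtain (\ref{loop}).
\end{proof}

\section{Elementary properties of the monoid}\label{sect:elem}
Let $M$ be the monoid presented by the generators and relations of Definition
\ref{df:Br} with $\delta$ replaced by $1$. By Lemma \ref{lm:hom}, the same
assignments define a monoid homomorphism $\psi:M\to D$. Our goal is to show that
$\psi$ is bijective. In this section and the next, all computations take place
in $M$.

\begin{lemma}\label{lm:op}
The element $h=e_0e_1e_0$ satisfies
$$hr_1=r_1h=h,\qquad r_1e_0r_1e_0=e_0r_1e_0r_1=h.$$
Moreover, reversal of words induces an anti-involution $x\mapsto x^{\op}$ of $M$.
\end{lemma}

\begin{proof}
We have $e_0h=he_0=h$ by (\ref{idem}) and $hr_1=h$ by (\ref{eer}). Using
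(\ref{zz}) twice, we find
$$r_1h=r_1e_0hr_1=r_1e_0(r_1e_0r_1e_0)r_1=hr_1e_0r_1=h.$$
Now (\ref{zz}) gives $e_0r_1e_0r_1=r_1hr_1=h$.

The list of defining relations is closed under reversal, apart from (\ref{rre}),
(\ref{zz}), and (\ref{eer}). The reverse of (\ref{zz}) has just been proved. As
$he_1=e_0e_1$ by (\ref{loop}), the equality $r_1he_1=he_1$ is the reverse of
(\ref{eer}). Finally, (\ref{rer}) and (\ref{rre}) give
$e_jr_ir_j=r_ir_je_i=e_je_i$, the reverse of (\ref{rre}).
\end{proof}

Let $W$ be the group of permutations $w$ of $\{\pm1,\ldots,\pm n\}$ with
$w(-a)=-w(a)$ for all $a$. It is the Coxeter group of type $\ddC_n$, with simple
reflections $(1,-1)$ and $(i,i+1)(-i,-i-1)$ for $0<i<n$; see
\cite[Section 8.1]{BB}. The Coxeter relations are among those of $M$, so sending
these reflections to $r_0$ and $r_i$ defines a homomorphism $W\to M$. Under
$\psi$, the image of $w$ becomes the diagram joining each lower dot $a$ to the
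upper dot $w(a)$. We may therefore regard $W$ as a subgroup of $M$. Note that
$w^{\op}=w^{-1}$.

The group $W$ acts on $\{1,\ldots,n\}$ by $w\cdot i=|w(i)|$, and we write $wS$
for the image of a subset $S$. By $W_S$ we denote the subgroup fixing all $a$
with $|a|\notin S$.

\begin{defn}
For dots $a,b$ with $|a|\ne|b|$, the \emph{link} $[a,b]$ is the set
$\{\{a,b\},\{-a,-b\}\}$. Its \emph{support} is $\{|a|,|b|\}$. A \emph{matching
in} $S\subseteq\{1,\ldots,n\}$ is a set of links whose supports are mutually
disjoint subsets of $S$.
\end{defn}

\begin{lemma}\label{lm:conj}
There are idempotents $z_i$ $(1\le i\le n)$ and $e_\alpha$ ($\alpha$ a link) in
$M$, all fixed by $\op$, such that $z_1=e_0$, $e_{[i,i+1]}=e_i$ for $0<i<n$, and
$$wz_iw^{-1}=z_{w\cdot i},\qquad we_\alpha w^{-1}=e_{w\alpha}\qquad(w\in W).$$
\end{lemma}

\begin{proof}
The group $W$ is transitive on $\{1,\ldots,n\}$ and on links. We put
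$z_{w\cdot1}=we_0w^{-1}$ and $e_{w[1,2]}=we_1w^{-1}$, and check that this is
unambiguous.

The stabilizer of the index $1$ is generated by $r_0$, $r_1r_0r_1$, and
$r_2,\ldots,r_{n-1}$. These commute with $e_0$ by (\ref{re}), (\ref{te}), and
(\ref{far}).

The stabilizer of $[1,2]$ is
$\langle r_1,r_0r_1r_0\rangle\times W_{\{3,\ldots,n\}}$, and the second factor is
generated by $cr_0c^{-1}$ and $r_3,\ldots,r_{n-1}$, where $c=r_2r_1$. The
elements $r_1$, $r_0r_1r_0$, and $r_3,\ldots,r_{n-1}$ commute with $e_1$ by
(\ref{re}), (\ref{twist}), and (\ref{far}). So does $cr_0c^{-1}$, because
$e_1=ce_2c^{-1}$ by (\ref{rer}) and $r_0$ commutes with $e_2$.

Finally, $r_ir_{i+1}$ maps $[i,i+1]$ to $[i+1,i+2]$, and by (\ref{rer}) it
conjugates $e_i$ to $e_{i+1}$. Hence $e_{[i,i+1]}=e_i$ by induction.
\end{proof}

We say that $z_i$ has support $\{i\}$ and that $e_\alpha$ has the same support as
$\alpha$.

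\begin{lemma}\label{lm:local}
The idempotents of Lemma \ref{lm:conj} have the following properties.
\begin{enumerate}[(i)]
\item Any two with disjoint supports commute.
\item If the supports of the links $\alpha$ and $\beta$ meet, then
$e_\beta e_\alpha\in We_\alpha$.
\item If $\alpha$ has support $\{i,j\}$, then
$$e_\alpha z_i=e_\alpha z_j,\qquad e_\alpha z_ie_\alpha=e_\alpha,\qquad
z_ie_\alpha z_i=z_iz_j.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are invariant under conjugation by $W$, and any list of dots with
distinct absolute values can be moved by $W$ to $1,2,3,\ldots$. By Lemma
\ref{lm:op}, we have $z_1z_2=z_2z_1=h$.

\nl(i). We may take the pair to be $(z_1,z_2)$, $(e_0,e_2)$, or $(e_1,e_3)$. The
last two commute by (\ref{far}).

\nl(ii). We may take $(e_\beta,e_\alpha)$ to be $(e_1,e_1)$, $(r_0e_1r_0,e_1)$,
or $(e_1,e_2)$. By (\ref{idem}), (\ref{loop}), and (\ref{rre}), the products are
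$e_1$, $r_0e_1$, and $r_2r_1e_2$.

\nl(iii). We may take $\alpha=[1,2]$, $i=1$, and $j=2$. Then
$e_1z_2=e_1e_0r_1=e_1z_1$ by (\ref{re}) and (\ref{eer}). The second equality is
(\ref{loop}), and the third is $h=z_1z_2$.
\end{proof}

In view of (i), for $S\subseteq\{1,\ldots,n\}$ and a matching $A$ we can define
the idempotents
$$z_S=\prod_{i\in S}z_i,\qquad e_A=\prod_{\alpha\in A}e_\alpha.$$
They are fixed by $\op$, and $w\in W$ conjugates them to $z_{wS}$ and $e_{wA}$.

\begin{lemma}\label{lm:absorb}
If $w\in W_S$, then $z_Sw=z_S$.
\end{lemma}

\begin{proof}
The group $W_S$ is generated by the elements $t=(i,-i)$ and $t'=(i,j)(-i,-j)$ for
distinct $i,j\in S$. Conjugating $e_0r_0=e_0$ and $hr_1=h$ gives $z_it=z_i$ and
$z_iz_jt'=z_iz_j$. As $z_S=z_Sz_i=z_Sz_iz_j$, the lemma follows.
\end{proof}

\section{A normal form}\label{sect:normal}
For $S\subseteq\{1,\ldots,n\}$, let $J_S$ be the union of the sets $Mz_TM$ over
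all $T$ with $|T|>|S|$. This set is closed under $\op$ and under left and right
multiplication by $M$.

\begin{prop}\label{prop:left}
If $y\in M$ and $yz_S\notin J_S$, then $yz_S=ue_Az_S$ for some $u\in W$ and some
matching $A$ in $S$.
\end{prop}

\begin{proof}
We use induction on the length of a word for $y$, the case $y=1$ being trivial.
Let $y=gy'$ with $g$ a generator. Then $y'z_S\notin J_S$, so $y'z_S=ue_Az_S$ as
in the statement. If $g=r_k$, we are done. If $g=e_k$, then $gu=uf$, where $f$ is
some $z_i$ or $e_\beta$. Thus it suffices to bring $fe_Az_S$ into the required
form, knowing that it does not lie in $J_S$. We use Lemma \ref{lm:local}
throughout.

Suppose first that the support of $f$ meets the support of some $\alpha\in A$.
Put $A'=A\setminus\{\alpha\}$.

\nl{\bf Case 1:} $f=e_\beta$. Then
$fe_Az_S=(e_\beta e_\alpha)e_{A'}z_S\in We_Az_S$.

\nl{\bf Case 2:} $f=z_i$. Let $\{i,j\}\subseteq S$ be the support of $\alpha$.
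Then
$$fe_Az_S=e_{A'}(z_ie_\alpha z_i)z_S=e_{A'}z_iz_jz_S=e_{A'}z_S.$$

Now suppose that the support of $f$ is disjoint from the supports of all links of
$A$. Then $fe_Az_S=e_Afz_S$, and so $fz_S\notin J_S$.

\nl{\bf Case 3:} $f=z_i$. As $fz_S=z_{S\cup\{i\}}$ is not in $J_S$, we have
$i\in S$. Hence $fe_Az_S=e_Az_S$.

\nl{\bf Case 4:} $f=e_\beta$. Let $\{i,j\}$ be the support of $\beta$. If
$j\notin S$, then
$$e_\beta z_S=\begin{cases}
e_\beta z_iz_S=e_\beta z_{S\cup\{j\}}&\text{if } i\in S,\\
e_\beta z_je_\beta z_S=e_\beta z_{S\cup\{j\}}e_\beta&\text{if } i\notin S,
\end{cases}$$
contrary to $fz_S\notin J_S$. So $j\in S$, and likewise $i\in S$. Hence
$A\cup\{\beta\}$ is a matching in $S$, and $fe_Az_S=e_{A\cup\{\beta\}}z_S$.
\end{proof}

\begin{thm}\label{th:normal}
Every element of $M$ is of the form
\begin{equation}\label{eq:normal}
e_A\,z_S\,w\,e_B,
\end{equation}
where $S\subseteq\{1,\ldots,n\}$, $w\in W$, $A$ is a matching in $S$, and $B$ is
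a matching in $w^{-1}S$.
\end{thm}

\begin{proof}
Given $x\in M$, choose $T$ of largest size such that $x\in Mz_TM$; the empty set
is a candidate, as $z_\emptyset=1$. Write $x=yz_Ty'=(yz_T)(z_Ty')$. By the choice
of $T$, the element $x$ is not in $J_T$, so neither is $yz_T$ or $z_Ty'$.
Proposition \ref{prop:left}, applied to $yz_T$ and to $(z_Ty')^{\op}$, gives
$$yz_T=ue_Az_T,\qquad z_Ty'=z_Te_Bv$$
with $u,v\in W$ and matchings $A,B$ in $T$. Therefore
$$x=ue_Az_Te_Bv=e_{uA}\,z_{uT}\,(uv)\,e_{v^{-1}B}.$$
This has the required form, since $(uv)^{-1}uT=v^{-1}T$.
\end{proof}

\section{Bijectivity of $\phi$}\label{sect:phi}
For a matching $A$ in $S$, let $H(S,A)$ consist of both pairs of each link of
$A$, together with the pairs $\{i,-i\}$ for those $i\in S$ that lie in the
support of no link of $A$. Every set of disjoint pairs of dots in one row that is
invariant under negation equals $H(S,A)$ for exactly one choice of $S$ and $A$.

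\begin{prop}\label{prop:bij}
The homomorphism $\psi:M\to D$ is bijective.
\end{prop}

\begin{proof}
Conjugating $\psi(e_0)$ and $\psi(e_1)$, we see that $\psi(z_i)$ has the pair
$\{i,-i\}$ in both rows and $\psi(e_\alpha)$ has the two pairs of $\alpha$ in both
rows, all other strands being vertical. So $\psi(z_Sw)$ has top $H(S,\emptyset)$
and bottom $H(w^{-1}S,\emptyset)$. If a diagram has $\{i,-i\}$ and $\{j,-j\}$ in
its top and $\alpha$ has support $\{i,j\}$, then left multiplication by
$\psi(e_\alpha)$ replaces these two pairs by those of $\alpha$ and changes nothing
else. The same holds for bottoms and right multiplication. Hence the diagram of
(\ref{eq:normal}) has
\begin{itemize}
\item top $H(S,A)$ and bottom $H(w^{-1}S,B)$;
\item a through strand from the lower dot $a$ to the upper dot $w(a)$ whenever
$|a|\notin w^{-1}S$.
\end{itemize}

Take any symmetric diagram, with top $H(S,A)$ and bottom $H(T,B)$, say. Its
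through strands define a bijection
$\{a : |a|\notin T\}\to\{a : |a|\notin S\}$ that commutes with negation. Thus
$|S|=|T|$ and the bijection extends to some $w\in W$ with $wT=S$. The diagram is
then $\psi(e_Az_Swe_B)$, so $\psi$ is surjective.

By Theorem \ref{th:normal}, it remains to compare two elements of the form
(\ref{eq:normal}) with the same diagram. They have the same $S$, $A$, and $B$.
Their group elements $w$ and $w'$ satisfy $w^{-1}(a)=w'^{-1}(a)$ whenever
$|a|\notin S$, so $w'w^{-1}\in W_S$. By Lemma \ref{lm:absorb},
$$z_Sw'=z_S(w'w^{-1})w=z_Sw.$$
The two elements are therefore equal, and $\psi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each relation of Definition \ref{df:Br} equates a word with a power of $\delta$
times another word. Since $\delta$ is invertible, two words that are equal in $M$
agree in $\Br(\ddC_n)$ up to a factor $\delta^k$ with $k\in\Z$. For each $d\in D$,
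choose a word $x_d$ representing $\psi^{-1}(d)$. Then the $x_d$ span
$\Br(\ddC_n)$, and $\phi(x_d)$ is a power of $\delta$ times $d$. So $\phi$ maps
this spanning family to a basis of $\SBr(\ddA_{2n-1})$. It follows that the $x_d$
form a basis and that $\phi$ is an isomorphism. The rank is $a_{2n}$ by Lemma
\ref{lm:count}.
\end{proof}

\begin{rem}
Formula (\ref{eq:rank}) counts the same diagrams by $s=|S|$. There are two links
on each support, so the number of tops $H(S,A)$ with $|A|=q$ and $s=p+2q$ is
$$\binom ns\frac{s!}{p!\,q!\,2^q}\,2^q=\frac{n!}{p!\,q!\,(n-s)!}.$$
The same count applies to bottoms, and the through strands can be chosen in
$2^{n-s}(n-s)!$ ways.
\end{rem}

\begin{rem}
The proof applies verbatim when $\Z[\delta^{\pm1}]$ is replaced by any
commutative ring with an invertible element $\delta$.
\end{rem}

\end{document}
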